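\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}

\begin{document}

\title[Diffusion wave in a nozzle with no-slip walls]{Stability of Poiseuille diffusion wave to 3D compressible Navier--Stokes equations in a nozzle with no-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time behavior of a viscous isentropic gas in an infinite nozzle $\R\times D$ with no-slip walls and different densities at its two ends. For $\gamma>3/2$, with no smallness condition on the density jump or on the finite energy data, every weak solution approaches a self-similar solution of the porous medium equation carried by a Poiseuille flow. We obtain the optimal rate for integrable perturbations of admissible solutions, and convergence on the self-similar scale when one end is vacuum. The proof rests on a cancellation between the viscous term and the mass flux.
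\end{abstract}

\maketitle

\section{Introduction}

A viscous isentropic gas in a domain $\Omega\subset\R^3$ obeys the compressible Navier--Stokes system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\na p=\mathcal Lu:=\mu\Delta u+(\mu+\lambda)\na\div u.
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density, $u=(u_1,u_2,u_3)$ the velocity and $p=p(\rho)=\rho^\gamma$ the pressure. We assume $\gamma>3/2$, and the constant viscosities satisfy $\mu>0$, $2\mu+3\lambda\ge0$. Our domain is the nozzle $\Omega=\R\times D$, where $D\subset\R^2$ is a smooth bounded domain, and we write $x=(y,z)$ with $y\in\R$, $z\in D$. After rescaling, $|D|=1$. We impose the initial and no-slip conditions
\begin{equation}\label{data}
(\rho,\rho u)|_{t=0}=(\rho_0,m_0),\qquad u|_{\pa\Omega}=0,
\end{equation}
and the far-field conditions
\begin{equation}\label{far}
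(\rho,u)\to(\rho_\pm,0)\quad\text{as }y\to\pm\infty,\qquad \rho_->0,\quad\rho_+\ge0.
\end{equation}
This is the shock tube problem with the boundary condition of a real tube.

Without walls, the large-time behavior is governed by the waves of the Euler system. Matsumura and Nishihara \cite{MN} proved the global stability of rarefaction waves in one dimension. Planar rarefaction waves were treated by Li and Wang \cite{LW} in $\R\times\mathbb T$ and by Li, Wang and Wang \cite{LWW} in $\R\times\mathbb T^2$, and planar shocks by Wang and Wang \cite{WW}. Very recently the periodicity has been removed for rarefaction waves \cite{DHLX}, contact waves \cite{HLWX,LL} and shocks \cite{HX}. These multi-dimensional results concern strong solutions close to a planar flow, and a planar flow cannot move along a no-slip wall.

With no-slip walls much less is known. Kagei and Nukumizu \cite{KN} showed that, for $\rho_-=\rho_+$, small smooth integrable perturbations decay like $t^{-1/4}$ in $L^2$ and follow a linear heat equation. Large weak solutions are known to converge to equilibrium in bounded domains \cite{FP,PS}. For different end states, the effect of friction has been studied mainly on a model, the one-dimensional Euler system with damping. There Hsiao and Liu \cite{HL} discovered the convergence to a nonlinear diffusion wave, Nishihara \cite{Ni} improved the rates, and Huang and Pan \cite{HP} treated large entropy solutions with vacuum. Masmoudi \cite{Ma} derived the porous medium equation from \eqref{ns} as a homogenization limit, on bounded time intervals and for $\gamma\ge3$. To our knowledge, the large-time behavior of \eqref{ns}--\eqref{far} with $\rho_-\ne\rho_+$ has remained open, even for small smooth data.

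In this paper we solve this problem for arbitrary end densities $\rho_\pm>0$ and arbitrary data of finite energy. One step of the proof resembles the key observation of \cite[Lemma 3.2]{LWW}. There the momentum equation is multiplied by a field built from the density perturbation, chosen so that the viscous term equals a flux term coming from the mass equation. The two terms cancel and the pressure remains as dissipation, which complements the relative entropy estimate around the one-dimensional wave. The multiplier of \cite{LWW} involves $\na\rho$, so it does not vanish on a wall and has no meaning for weak solutions. We carry out an analogous cancellation two derivatives lower. Our multiplier is the anti-derivative of the averaged density perturbation, shaped across the nozzle by the Poiseuille profile (Lemma \ref{le-cancel}).

Two difficulties remain. The wave is not expansive, so the relative entropy has a production term without sign, and a priori it may grow like $\sqrt t$. Also, the density of a weak solution need not be square integrable. We deal with both by averaging the density over a length that grows with the energy. The resulting inequality lowers the growth exponent, and finitely many iterations make the energy bounded. We also use several established tools: the $H^{-1}$ monotonicity of the porous medium equation \cite{Va}, test functions built from a cell problem \cite{Ma}, pressure estimates through Bogovskii's operator \cite{FNP,NS}, and the relative entropy inequality for weak solutions \cite{FJN}.

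We now describe the wave. Let $\av f=\int_Df\,dz$ and
\[
-\mu\Delta_zW=1\ \text{ in }D,\qquad W|_{\pa D}=0,\qquad K=\av W>0,\qquad \Theta(r)=\frac{\gamma}{\gamma+1}r^{\gamma+1}.
\]
A slowly varying density $r(t,y)$ drives the Poiseuille flow $-Wp(r)_y\mathbf e_1$, and conservation of mass then gives the porous medium equation
\begin{equation}\label{pme}
r_t=K\big(r\,p(r)_y\big)_y=K\Theta(r)_{yy}.
\end{equation}
The \emph{Poiseuille diffusion wave} is
\begin{equation}\label{wave}
\bar\rho(t,y)=\varrho\Big(\frac y{\sqrt{1+t}}\Big),\qquad \bar u=-W(z)\,p(\bar\rho)_y\,\mathbf e_1,
\end{equation}
where $\varrho(\xi)$ solves
\begin{equation}\label{ode}
K\Theta(\varrho)''+\tfrac12\xi\varrho'=0,\qquad\varrho(\pm\infty)=\rho_\pm .
\end{equation}

Next we specify the solutions. Put
\[
H(\rho)=\frac{\rho^\gamma}{\gamma-1},\qquad H(\rho|c)=H(\rho)-H(c)-H'(c)(\rho-c).
\]
Let $h_\pm=H'(\rho_\pm)$, except that $h_+=-1$ if $\rho_+=0$, and let $\eta_\pm(\rho)=H(\rho)-H(\rho_\pm)-h_\pm(\rho-\rho_\pm)\ge0$. Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ for $y\le-1$ and $\zeta=1$ for $y\ge1$. For $a\ge1$ set
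\begin{align*}
E_a(t)&=\int_\Omega\Big[\tfrac12\rho|u|^2+\zeta(y/a)\eta_+(\rho)+\big(1-\zeta(y/a)\big)\eta_-(\rho)\Big]dx,\\
\D(u)&=\int_\Omega\big[\mu|\na u|^2+(\mu+\lambda)(\div u)^2\big]dx,\\
F(t)&=E_1(t)+\int_0^t\Big[\D(u)+(h_+-h_-)\int_\Omega\rho u_1\zeta'(y)\,dx\Big]d\tau .
\end{align*}
For smooth solutions $F$ is constant. The data have \emph{finite energy} if $E_1(0)<\infty$. At a vacuum end this includes finiteness of the mass on that side.

A \emph{finite energy weak solution} is a pair $(\rho,u)$ with the following properties.
\begin{itemize}
\item $\rho\in C([0,\infty);L^1_{loc}(\overline\Omega))$, $u\in L^2_{loc}([0,\infty);H^1_0(\Omega))$, $E_1\in L^\infty_{loc}[0,\infty)$, the momentum $\rho u$ is weakly continuous in time, and the data are attained.
\item The momentum equation holds in the sense of distributions.
\item With $\rho,u$ extended by zero to $\R^3$,
\begin{equation}\label{ren}
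b(\rho)_t+\div(b(\rho)u)+\big(\rho b'(\rho)-b(\rho)\big)\div u=0
\end{equation}
for $b(\rho)=\rho$ and for all $b\in C^1[0,\infty)$ such that $b'$ has compact support.
\item $F(t)\le F(0)$ for all $t\ge0$.
\end{itemize}
We call the solution \emph{admissible} if moreover
\begin{equation}\label{adm}
F(t)\le F(\tau)+C(1+\tau)^{-1/2}\qquad\text{for a.e. }\tau>0\text{ and all }t\ge\tau .
\end{equation}
This is weaker than the usual differential form of the energy inequality. Let $Q_j=(j-1,j+1)\times D$ for $j\in\mathbb Z$. Our main result is the following.

\begin{theorem}\label{thm1}
Let $\gamma>3/2$ and $\rho_\pm>0$, and let the data have finite energy. Put
\[
\bar E(t)=\int_\Omega\Big[\tfrac12\rho|u|^2+H(\rho|\bar\rho)\Big]dx .
\]
\begin{itemize}
\item[(i)] For every finite energy weak solution, $\bar E$ is bounded on $[0,\infty)$, and
\begin{gather}
\lim_{t\to\infty}\sup_{j\in\mathbb Z}\|(\rho-\bar\rho)(t)\|_{L^q(Q_j)}=0\qquad(1\le q<\gamma),\label{uloc}\\
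\int_0^T\|u-\bar u\|_{H^1(\Omega)}^2\,dt\le C\log(2+T).\label{vel}
\end{gather}
\item[(ii)] An admissible solution exists, and every admissible solution satisfies $\bar E(t)\to0$ as $t\to\infty$.
\item[(iii)] If also $\rho_0-\bar\rho(0)\in L^1(\Omega)$, every admissible solution satisfies
\[
\bar E(t)\le C(1+t)^{-1/2}.
\]
If in addition $\int_\Omega(\rho_0-\bar\rho(0))\,dx\ne0$, then $\int_\Omega H(\rho|\bar\rho)\,dx\ge ct^{-1/2}$ for some $c>0$ and all large $t$.
\end{itemize}
\end{theorem}

The method also describes the discharge of a gas into an empty tube.

\begin{theorem}\label{thm2}
Let $\gamma>3/2$ and $\rho_->\rho_+=0$, and let the data have finite energy. There is $\varepsilon=\varepsilon(\gamma)>0$ such that every finite energy weak solution satisfies, for all $T\ge1$ and $R\ge1$,
\begin{gather}
\frac1{T^{3/2}}\int_0^T\!\!\int_{\Omega\cap\{|y|<R\sqrt T\}}|\rho-\bar\rho|^\gamma\,dx\,dt\le C_RT^{-\varepsilon},\label{vac1}\\
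\sup_{y_0\ge0}\frac1{\sqrt T}\Big|\int_{\Omega\cap\{y>y_0\}}(\rho-\bar\rho)(T)\,dx\Big|\le CT^{-\varepsilon}.\label{vac2}
\end{gather}
\end{theorem}

\begin{remark}
The data in Theorem \ref{thm1} may be discontinuous and may contain vacuum. The range $\gamma>3/2$ is that of the Lions--Feireisl existence theory. Part (iii) corresponds to the $L^2$ rate $t^{-1/4}$ of \cite{KN}, so it is new for large data even when $\rho_-=\rho_+$. If $\rho_-\neq\rho_+$, then $\int_0^T\|\bar u\|_{L^2}^2dt$ grows like $\sqrt T$, so \eqref{vel} identifies the leading part of the velocity.
\end{remark}

\begin{remark}
Theorem \ref{thm2} gives convergence only on the self-similar scale, and we do not claim that its exponent is optimal. The case $\rho_-=\rho_+=0$ and heat-conducting gases are not treated here.
\end{remark}

Section \ref{s2} collects the properties of the diffusion wave. Section \ref{s3} contains the a priori estimates, and the theorems are proved in Section \ref{s4}.

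\section{Diffusion wave}\label{s2}

Throughout, $s=1+t$ and $\hat\rho(y)=\rho_-+(\rho_+-\rho_-)\zeta(y)$.

\begin{lemma}[\cite{AP,DP}]\label{le-profile}
Problem \eqref{ode} has a unique monotone weak solution. The functions $\varrho$ and $\Theta(\varrho)'$ are continuous, and $|\varrho-\rho_\pm|+|\Theta(\varrho)'|\le Ce^{-c\xi^2}$ for $\pm\xi\ge0$. If $\rho_+>0$, then $\varrho$ is smooth and all its derivatives have Gaussian decay. If $\rho_+=0$, then $\varrho$ vanishes for large $\xi$.
\end{lemma}

We shall compare $\rho$ with a solution $r$ of \eqref{pme} that carries the low frequencies of the data. Finite energy implies $\av{\rho_0}-\hat\rho\in L^1+L^2$. Fix an even probability density $\kappa\in C_c^\infty(\R)$ and let $r_0=\kappa*\av{\rho_0}$, so that $r_0-\hat\rho\in H^k(\R)$ for all $k$.
\begin{itemize}
\item If $\rho_+>0$, take $\kappa$ so spread out that $\inf r_0>0$, and let $r$ solve \eqref{pme} with $r(0)=r_0$.
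\item If $\rho_+=0$, let $r=\bar\rho$.
\end{itemize}
In both cases $g:=r_0-r(0)\in L^2\cap L^\infty$, and $g=0$ if $\rho_+>0$.

\begin{lemma}\label{le-r}
Let $\rho_+>0$ and $w=r-\bar\rho$. Then $\inf r_0\le r\le\sup r_0$, and:
\begin{itemize}
\item[(i)] $\|\pa_t^j\pa_y^kr\|_{L^\infty}+\|\pa_t^j\pa_y^kw\|_{L^2}\le C_{j,k}\,s^{-j-k/2}$ for all $j,k\ge0$;
\item[(ii)] $\|w(t)\|_{L^2}\to0$ as $t\to\infty$;
\item[(iii)] if $w(0)\in L^1$, then $\|w(t)\|_{L^1}\le C$ and $\|w(t)\|_{L^2}\le Cs^{-1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
By the maximum principle the equation is uniformly parabolic. So $r$ is global and smooth, and $w$ is smooth in $t\ge0$ with values in every $H^k$. Interior estimates \cite{LSU} on cylinders of size $t\times\sqrt t$ give the bound for $r$ in (i). The function $w$ solves $w_t=(aw)_{yy}$, where $a=K\int_0^1\Theta'(\bar\rho+\theta w)\,d\theta\ge c$ obeys the same bounds as $r$. The linear interior estimates therefore give, for $t\ge1$ and $q=1,2$,
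\begin{equation}\label{int}
\|\pa_t^j\pa_y^kw(t)\|_{L^2}\le Ct^{-j-\frac k2}\sup_{[t/2,t]}\|w\|_{L^2},\qquad
\|w(t)\|_{L^\infty}\le Ct^{-\frac1{2q}}\sup_{[t/2,t]}\|w\|_{L^q}.
\end{equation}
Together with the $L^1$ contraction property of \eqref{pme} (see \cite{Va}), this proves (iii).

For $|\theta|\le1/2$, the function $\bar\rho^\theta=(1+\theta)\bar\rho((1+\theta)^\gamma t,y)$ solves \eqref{pme}. It satisfies $\bar\rho^\theta(0)=(1+\theta)\bar\rho(0)$ and $|\bar\rho^\theta-\bar\rho|\le C_1|\theta|$. The contraction property for $(r-\bar\rho^{\theta})_+$ and $(\bar\rho^{-\theta}-r)_+$ yields
\[
\int(|w(t)|-C_1\theta)_+\,dy\le\int(|w(0)|-c\theta)_+\,dy\qquad(0<\theta\le1/2).
\]
Enlarge $C_1$ so that $|w|\le C_1/2$, and integrate over $0<\theta<\theta_0(t):=\|w(t)\|_{L^\infty}/C_1$. This gives
\[
\|w(t)\|_{L^2}^2\le2C_1\int_0^{\theta_0(t)}\!\!\int(|w(0)|-c\theta)_+\,dy\,d\theta\le C\|w(0)\|_{L^2}^2 .
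\]
Now \eqref{int} gives the rest of (i), and also $\theta_0(t)\to0$. Hence the middle expression tends to zero, which is (ii).
\end{proof}

Since $\av{W-K}=0$, there is $Z\in C^\infty(\overline D;\R^2)$ with $\div_zZ=W-K$ and $Z|_{\pa D}=0$. For $\rho_+>0$ define
\[
U=\Big(-Wp(r)_y,\ \frac{r_t}{Kr}\,Z\Big).
\]

\begin{lemma}\label{le-U}
We have $U|_{\pa\Omega}=0$ and $r_t+\div(rU)=0$. Moreover,
\begin{gather*}
\|U\|_{W^{1,\infty}}+\|U\|_{H^1}^2\le Cs^{-1/2},\qquad
\|\div U\|_{L^\infty}+\|U_t+U\cdot\na U\|_{L^\infty}\le Cs^{-1},\\
\|U_t+U\cdot\na U\|_{L^2}+\|\mathcal LU-\na p(r)\|_{L^2}\le Cs^{-3/4},\qquad\|U-\bar u\|_{H^1}^2\le Cs^{-1}.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{pme}, $\div(rU)=-Wr_t/K+(W-K)r_t/K=-r_t$. Since $\mu\Delta_z(-Wp(r)_y)=p(r)_y$, every term left in $\mathcal LU-\na p(r)$ contains at least two $y$-derivatives, a $t$-derivative counting as two. All the bounds then follow from Lemmas \ref{le-profile} and \ref{le-r}(i).
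\end{proof}

\noindent\textbf{Notation.} Functions of $y$ are also regarded as functions on $\Omega$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $\|\cdot\|_T$ for the norm of $L^2((0,T)\times\Omega)$. Spatial integrals are over $\Omega$ unless indicated. The constants $C,c>0$ may depend on $D,\gamma,\mu,\lambda,\rho_\pm$, the data, the choice of $\kappa$ and the constant in \eqref{adm}. They do not depend on time or on the parameters $\Lambda,\ell,\delta$ below. By Poincar\'e's inequality, $\|v\|_{H^1}^2\le C\D(v)$ on $H^1_0(\Omega)$.

\section{A Priori Estimates}\label{s3}

Let $(\rho,u)$ be a finite energy weak solution. When $\rho_+>0$ we set
\[
v=u-U,\qquad\E(t)=\int\Big[\tfrac12\rho|v|^2+H(\rho|r)\Big]dx .
\]

\begin{proposition}[A priori estimates]\label{prop}
Let $\rho_+>0$. Then
\begin{equation}\label{main}
\sup_{t\ge0}\E(t)+\int_0^\infty\D(v)\,dt\le C .
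\end{equation}
If the solution is admissible, then $\E(t)\le C(1+t)^{-1/2}$.
\end{proposition}

The proposition follows from five lemmas, the first four of which also allow $\rho_+=0$. Let $\rho^*=2+2\max\{\rho_-,\rho_+,\sup r_0\}$ and $\rho^\sharp=\rho\mathbf 1_{\{\rho>\rho^*\}}$. We work on time intervals on which, for some $\Lambda\ge1$,
\begin{equation}\label{hyp}
\int\Big[\rho|u|^2+\min\{|\rho-\hat r|^2,1\}+(\rho^\sharp)^\gamma\Big]dx\le\Lambda .
\end{equation}
Here $\hat r$ is either $\hat\rho$ or, if $\rho_+>0$, the function $r$. In both cases $\|\hat r_y\|\le C$. From \eqref{hyp} we get $\|\rho^\sharp\|_q\le\Lambda^{1/q}$ for $1\le q\le\gamma$, and hence
\begin{equation}\label{kin}
\int\rho|\tilde v|^2\,dx\le C\Lambda^{2/3}\D(\tilde v)\qquad\text{for all }\tilde v\in H^1_0(\Omega).
\end{equation}

For $\ell\ge1$ we average over the length $\ell$ by
\[
Jf=k_\ell*\av f,\qquad k_\ell(y)=\frac1{2\ell}e^{-|y|/\ell}.
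\]
The operator $J$ is symmetric and is a contraction on each $L^q(\Omega)$. Direct computation gives
\begin{equation}\label{J}
\av f-Jf=-\ell^2\pa_y^2Jf,\qquad|k_\ell'|=k_\ell/\ell,\qquad k_\ell\le2\,k_\ell*k_\ell .
\end{equation}
Put $\sigma=J\rho$ and $A=4\Lambda(\rho^*)^\gamma$. By Jensen's inequality and \eqref{hyp},
\begin{equation}\label{Jp}
p(\sigma)\le Jp\le(\rho^*)^\gamma+\frac\Lambda{2\ell}\le\frac A2 .
\end{equation}

The first lemma shows that the dissipation controls the oscillation of the pressure. A tilde on $p$, $b$ or $\rho$ denotes the value at $\tilde x=(\tilde y,\tilde z)$.

\begin{lemma}\label{le-osc}
Assume \eqref{hyp} on a bounded interval $I$, let $\ell\ge\Lambda^{5/6}$, and put $M=\Lambda+\int_I\D(u)\,dt$. There is a function $\omega(t,x)\ge0$ such that
\begin{gather}
|p-p(\sigma)|\le\omega\ \text{ on }\{p\le A\},\qquad
\int k_\ell(y-\tilde y)\,|\tilde p-p(\sigma(y))|\,d\tilde x\le\omega(x),\label{om}\\
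\int_I\Big(\|\omega\|^2+\Lambda\int_{\{p>A\}}p\,dx\Big)dt\le C\ell^2M,\qquad
\int_I\int_{\{p>A\}}\rho|u|\,dx\,dt\le C\ell\Lambda^{-1/3}M.\label{osc}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction.} Take $\vartheta\in C^1$ with $0\le\vartheta'\le1$, $\vartheta(q)=q$ for $q\le A$, and $\vartheta$ constant for $q\ge2A$. Put $b=\vartheta(p)$ and $B=\rho\,\pa_\rho b-b$, so that $|B|\le Cb\le C\min\{p,A\}$. Define
\[
\V(t)=\frac12\iint k_\ell(y-\tilde y)(p-\tilde p)(b-\tilde b)\,dx\,d\tilde x\ \ge\ \frac12\iint k_\ell(y-\tilde y)(b-\tilde b)^2\,dx\,d\tilde x .
\]
By \eqref{hyp}, $\|b-p(\hat r)\|\le C\Lambda$ and $\|p-b\|_1\le\Lambda$. Hence $\V\le C(\Lambda^2+\ell^2)$.

By \eqref{Jp} and Chebyshev's inequality, the set $\{\tilde p\le3A/4\}$ has measure at least $1/3$ for $k_\ell(y-\tilde y)\,d\tilde x$. If $p(x)>A$, then $(p-\tilde p)(b-\tilde b)\ge Ap/16$ on this set. Thus
\[
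A\int_{\{p>A\}}p\,dx\le C\V,\qquad\|J(p-b)\|^2\le A\|p-b\|_1\le C\V .
\]
Let $\omega_0(x)=\int k_\ell(y-\tilde y)|\tilde p-b(x)|\,d\tilde x$. The bounds above give $\|\omega_0\|^2\le C\V$.

Put $a=b(x)^{1/\gamma}$. If $\sigma\ge a$, then $\sigma^\gamma-a^\gamma\le\omega_0$ by Jensen's inequality. If $\sigma<a$, then
\[
a^\gamma-\sigma^\gamma\le\gamma a^{\gamma-1}(a-\sigma)\le\gamma\int k_\ell(y-\tilde y)(a^\gamma-\tilde p)_+\,d\tilde x\le\gamma\omega_0 .
\]
So \eqref{om} holds with $\omega=(1+\gamma)\omega_0$, and the first bound in \eqref{osc} follows once we show
\begin{equation}\label{V}
\int_I\V\,dt\le C\ell^2M .
\end{equation}
The second bound follows from the first by the Cauchy--Schwarz inequality and \eqref{kin}, because $\rho\le C\Lambda^{-1/3}p$ on $\{p>A\}$.

\emph{Step 2. The multiplier.} Let $\mathcal B_j$ be Bogovskii's right inverse of the divergence on $Q_j$. For $1<q<\infty$ it maps $L^q$ functions of mean zero boundedly into $W_0^{1,q}$. It also satisfies $\|\mathcal B_j\div f_1\|_{L^q}\le C\|f_1\|_{L^q}$ when $f_1$ has zero normal trace; see \cite[Section 3.3]{NS}. Let $\varphi_j(y)=\varphi_0(y-j)$ be a smooth partition of unity with $\varphi_0$ supported in $(-1,1)$. If $\av f=0$, then $\mathcal Bf=\sum_j\mathcal B_j(\varphi_jf)$ solves $\div\mathcal Bf=f$. Define
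\[
\phi=-\ell^2\pa_yJb,\qquad f=b-Jb-\frac WK\phi_y,\qquad\psi=\frac WK\phi\,\mathbf e_1+\mathcal Bf .
\]
By \eqref{J}, $\phi_y=\av b-Jb$. So $\av f=0$, $\div\psi=b-Jb$ and $\psi|_{\pa\Omega}=0$. Also
\[
|\phi(y)|\le\ell\int k_\ell(y-\tilde y)|\tilde b-b(x)|\,d\tilde x,\qquad|\phi|\le\ell Jb\le C(\ell+\Lambda),\qquad|\phi_y|+|f|\le CA .
\]
Consequently, for every $q<\infty$,
\begin{equation}\label{psi}
\|\psi\|_{H^1}\le C\ell\,\V^{1/2},\qquad\|\psi\|_\infty+\sup_j\|\na\psi\|_{L^q(Q_j)}\le C_q(\ell+\Lambda).
\end{equation}

By \eqref{ren}, $f_t=\div f_1+f_2$, where
\begin{align*}
f_1&=-bu+\Big[\Big(1-\frac WK\Big)J(bu_1)+\frac WK\av{bu_1}\Big]\mathbf e_1,\\
f_2&=-B\div u+\Big(1-\frac WK\Big)J(B\div u)+\frac WK\av{B\div u}.
\end{align*}
The field $f_1$ is tangent to $\pa\Omega$, and $\av{f_1\cdot\mathbf e_1}=\av{f_2}=0$. Writing $\varphi_jf_t=\div(\varphi_jf_1)-\varphi_j'f_1\cdot\mathbf e_1+\varphi_jf_2$, we find $\|\mathcal Bf_t\|_{L^2\cap L^6}\le CA\|u\|_{H^1}$. Likewise
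\[
\phi_t=J(bu_1)-\av{bu_1}+\phi^\circ,\qquad\phi^\circ=\ell^2k_\ell'*\av{B\div u}.
\]
The first two terms are bounded in $L^2\cap L^6$ by $CA\|u\|_{H^1}$. The function $B$ is bounded on $\{\rho\le\rho^*\}$ and has $L^2$ norm at most $C\Lambda$ on the complement. Since $\ell^2|k_\ell'|=\frac12e^{-|y|/\ell}$, Young's inequality gives
\[
\|\phi^\circ\|\le C(\ell+\ell^{1/2}\Lambda)\|\na u\|,\qquad\|\phi^\circ\|_\infty\le C(\ell^{1/2}+\Lambda)\|\na u\| .
\]

\emph{Step 3. The estimate.} Test the momentum equation with $\psi$ (see Remark \ref{re-test}). By the symmetry of $k_\ell$, the pressure term is $\int p(b-Jb)\,dx=\V$. Therefore
\[
\int_I\V\,dt\le\Big[\int\rho u\cdot\psi\,dx\Big]_{\pa I}+\int_I\int\Big(|\rho u\cdot\psi_t|+\rho|u|^2|\na\psi|+C|\na u||\na\psi|\Big)dx\,dt .
\]
We estimate the four terms, using $\Lambda\le\ell^{6/5}$ each time. Since $\|(\rho-\rho^\sharp)u\|\le C\Lambda^{1/2}$ and $\|\rho^\sharp u\|_1\le\Lambda$,
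\[
\Big|\int\rho u\cdot\psi\,dx\Big|\le C\Lambda^{1/2}\ell(\Lambda+\ell)+C\Lambda(\ell+\Lambda)\le C\ell^2\Lambda .
\]
Since $\|\rho^\sharp u\|_{L^1\cap L^{6/5}}\le C\|\rho^\sharp\|_{3/2}\|u\|_{H^1}\le C\Lambda^{2/3}\|u\|_{H^1}$, Step 2 gives
\[
\int|\rho u\cdot\psi_t|\,dx\le C\big(\Lambda^{5/3}+\ell+\ell^{1/2}\Lambda\big)\D(u)\le C\ell^2\D(u).
\]
With $1/q=2/3-1/\gamma>0$ and \eqref{psi},
\[
\int\rho|u|^2|\na\psi|\,dx\le\sum_j\|\rho\|_{L^\gamma(Q_j)}\|u\|^2_{L^6(Q_j)}\|\na\psi\|_{L^q(Q_j)}\le C\Lambda^{2/3}(\ell+\Lambda)\D(u)\le C\ell^2\D(u).
\]
Finally, $C\int|\na u||\na\psi|\,dx\le\frac12\V+C\ell^2\D(u)$. This proves \eqref{V}.
\end{proof}

\begin{remark}\label{re-test}
The field $\psi$ and the multiplier of Lemma \ref{le-cancel} below lie in $L^\infty_t(H^1_0\cap L^\infty)$ and have bounded divergence. Their gradients are bounded in each $L^q(Q_j)$, $q<\infty$, uniformly in $j$ and $t$, and their time derivatives lie in $L^2_t(L^2\cap L^6)$. To use them as test functions, we mollify in $t$, multiply by a cutoff $\varphi(y/n)$, and approximate by $C_c^\infty$ fields with uniformly bounded divergence. The last step is possible because $\mathcal B_j$ preserves $C_c^\infty$. Since $p\in L^\infty+L^1$, every term in which a derivative or a difference falls on the cutoff is $O(n^{-1/2})$.
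\end{remark}

From now on $T\ge1$ and $L=\sqrt T$. We first derive a rough bound, of the size dictated by parabolic scaling.

\begin{lemma}\label{le-rough}
Condition \eqref{hyp} holds on $[0,T]$ with $\hat r=\hat\rho$ and $\Lambda=CL$. Moreover $\int_0^T\D(u)\,dt\le CL$.
\end{lemma}

\begin{proof}
Let $a=N_1L$, with $N_1\ge1$ to be chosen. Then $E_a(0)\le C_1a$ with $C_1$ independent of $a$. Test the mass equation with $(h_+-h_-)(\zeta(y/a)-\zeta(y))$ and combine the result with $F(t)\le F(0)$. This gives
\[
E_a(t)+\int_0^t\D(u)\,d\tau\le\Gamma(t):=C_1a+\frac Ca\int_0^t\int_{\{|y|<a\}}\rho|u|\,dx\,d\tau .
\]
The function $\Gamma$ is continuous and nondecreasing. Suppose $\Gamma(t_1)\le2C_1a$ for some $t_1\le T$. Then \eqref{hyp} holds on $[0,t_1]$ with $\hat r=\hat\rho$ and $\Lambda=C_2a$, where $C_2$ does not depend on $N_1$ or $T$.

Apply Lemma \ref{le-osc} with $\ell=\Lambda$. By \eqref{Jp}, $\sigma\le C$. So for every large constant $N_2$ we have $\rho\le2N_2^{1-\gamma}\omega$ on $\{\rho>N_2,\ p\le A\}$. Splitting the integral into this set, $\{\rho\le N_2\}$ and $\{p>A\}$, we obtain
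\[
\Gamma(t_1)-C_1a\le\frac Ca\Big[N_2^{1-\gamma}a^2+N_2(Ta)^{1/2}a^{1/2}+a^{5/3}\Big]
=Ca\Big[N_2^{1-\gamma}+\frac{N_2}{N_1}+a^{-1/3}\Big].
\]
Choose $N_2$ and then $N_1$ so large that the right side is at most $C_1a/2$. By continuity, $\Gamma(T)\le2C_1a$.
\end{proof}

We now introduce the anti-derivative. Let $m_\ell(y)=\int_{-\infty}^y(k_\ell-\kappa)$ and $\Phi_0=m_\ell*\av{\rho_0}$. The kernel $m_\ell$ is odd and $|m_\ell|\le Ce^{-|y|/\ell}$. Since $\av{\rho_0}$ is a step function plus an element of $L^1+L^2$, we have $\|\Phi_0\|^2\le C\ell^3$. Define
\[
\Phi(t)=\Phi_0-\int_0^t\big[J(\rho u_1)+K\Theta(r)_y\big]d\tau .
\]
Then $\Phi\in H^1(0,T;L^2)$. By the mass equation and \eqref{pme},
\begin{equation}\label{Phiy}
\Phi_y=\sigma-r-g .
\end{equation}
With $G=(\sigma-r)(\Theta(\sigma)-\Theta(r))\ge0$, we use the following quantities, all of which are finite:
\begin{gather*}
N=\sup_{[0,T]}\|\Phi\|^2,\qquad\G=\int_0^T\!\!\int G\,dx\,dt,\qquad Y=\sup_{[0,T]}\|\Phi\|_\infty,\\
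P=\|\Phi_y\|_T,\qquad S=\max\Big\{1,\sup_{[0,T]\times\R}\sigma\Big\}.
\end{gather*}
Since $\sigma\ge0$, we have $\Phi_y\ge-C$. Hence $|\Phi|\ge|\Phi(y_0)|/2$ on an interval of length $c|\Phi(y_0)|$ adjacent to any point $y_0$, and so
\begin{equation}\label{Y}
Y\le CN^{1/3}.
\end{equation}
The next lemma contains the cancellation on which the paper rests.

\begin{lemma}\label{le-cancel}
Assume \eqref{hyp} on $[0,T]$, with $\Lambda\le CL$ and $\Lambda^{5/6}\le\ell\le CL$. Let $0<\delta\le1$. Put $\iota=0$ if $\sigma\ge\delta$ on $[0,T]\times\R$, and $\iota=1$ otherwise. Then
\begin{equation}\label{key}
N+\G\le C\Big[\iota\delta^2L^3+\delta^{1-\gamma}\ell LY+S\ell L^{1/2}P+\ell^2L+S^\gamma L\|g\|(P+L)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi=J\Phi$ and $\chi=\sigma\Psi$. The definition of $\Phi$ gives
\begin{equation}\label{id1}
\frac12\frac d{dt}\|\Phi\|^2=-\int u_1\chi-\int(\rho-\sigma)u_1\Psi-K\int\Theta(r)_y\Phi .
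\end{equation}
Next we test the momentum equation with $W\chi\,\mathbf e_1$. By the equation for $W$ and the no-slip condition,
\[
\mu\int\na_zu_1\cdot\na_z(W\chi)=\int u_1\chi .
\]
Thus the transverse viscous term is exactly the flux term in \eqref{id1}. Also $\int p(\sigma)W\chi_y=-K\int\Theta(\sigma)_y\Psi$. Put $\Sigma=p-p(\sigma)-\mu\pa_yu_1-(\mu+\lambda)\div u$. We obtain
\begin{equation}\label{id2}
\frac d{dt}\int\rho u_1W\chi=-\int u_1\chi-K\int\Theta(\sigma)_y\Psi+\int\Sigma W\chi_y+\int\rho u_1\big[W\chi_t+u\cdot\na(W\chi)\big].
\end{equation}
Subtract \eqref{id2} from \eqref{id1}. The term $\int u_1\chi$ cancels, and \eqref{Phiy} yields
\begin{equation}\label{id3}
\frac d{dt}\Big[\frac12\|\Phi\|^2-\int\rho u_1W\chi\Big]+K\int G=\sum_{i=1}^6I_i,
\end{equation}
where
\begin{align*}
I_1&=-\int(\rho-\sigma)u_1\Psi,&I_2&=-\int\Sigma W\chi_y,\\
I_3&=K\int\Theta(\sigma)_y(\Psi-\Phi),&I_4&=-\int\rho u_1\,u\cdot\na(W\chi),\\
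I_5&=-\int\rho u_1W\chi_t,&I_6&=K\int g\,\big(\Theta(\sigma)-\Theta(r)\big).
\end{align*}

We collect some bounds. Lemmas \ref{le-osc} and \ref{le-rough} apply with $M\le CL$, so $\|\omega\|_T\le C\ell L^{1/2}$ and $\|u\|_T+\|\na u\|_T\le CL^{1/2}$. By \eqref{Jp},
\begin{equation}\label{S}
S^\gamma\le C(1+\Lambda/\ell)\le C\Lambda^{1/6},\qquad S\le C\Lambda^{1/9},\qquad S\Lambda^{2/3}\le C\ell .
\end{equation}
We have $|a^\gamma-a'^\gamma|\ge\max\{a,a'\}^{\gamma-1}|a-a'|$ for $a,a'\ge0$, and $\sigma_y=\int k_\ell'(y-\tilde y)(\tilde\rho-\sigma(y))\,d\tilde x$. So \eqref{om} implies
\begin{equation}\label{sig}
|\rho-\sigma|\mathbf 1_{\{p\le A\}}+\ell|\sigma_y|\le2\iota\delta+2\delta^{1-\gamma}\omega,\qquad\ell|\Theta(\sigma)_y|\le\gamma S\omega .
\end{equation}
Finally, $\|\Psi\|_T\le LN^{1/2}$ and $\|\Psi_y\|_T\le P$. By \eqref{J}, $|\chi|+\ell|\chi_y|\le3SY$.

On $\{p>A\}$ we have $|\rho-\sigma|\le\rho$ and $|p-p(\sigma)|\le p$. Hence \eqref{sig} and \eqref{osc} give
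\[
\int_0^T|I_1|\,dt\le C\iota\delta L^{3/2}N^{1/2}+C\delta^{1-\gamma}\ell LY .
\]
By \eqref{sig}, $\|\chi_y\|_T\le C\ell^{-1}\big(\iota\delta LN^{1/2}+\delta^{1-\gamma}\|\omega\|_TY\big)+SP$. Therefore
\begin{align*}
\int_0^T|I_2|\,dt&\le C\ell L^{1/2}\|\chi_y\|_T+C\frac{SY}\ell\cdot\frac{\ell^2L}\Lambda\\
&\le C\iota\delta L^{3/2}N^{1/2}+C\delta^{1-\gamma}\ell LY+CS\ell L^{1/2}P .
\end{align*}
From $\|\Psi-\Phi\|\le\ell\|\Phi_y\|$ and \eqref{sig}, and from \eqref{kin} and \eqref{S}, we get respectively
\[
\int_0^T|I_3|\,dt\le CS\ell L^{1/2}P,\qquad\int_0^T|I_4|\,dt\le CS\Lambda^{2/3}LY\le C\ell LY .
\]

For $I_5$, let $\mathfrak m=J(\rho|u|)$. Then $\mathfrak m^2\le SJ(\rho|u|^2)$, so
\[
\|\mathfrak m(t)\|^2\le S\Lambda,\qquad\|\mathfrak m\|_T^2\le CS\Lambda^{2/3}L\le C\ell L .
\]
We have $|\sigma_t|\le\mathfrak m/\ell$ and $|\Psi_t|\le J(\mathfrak m+K|\Theta(r)_y|)$. The last inequality in \eqref{J} gives $\int\rho|u|\,\mathfrak m\le2\|\mathfrak m\|^2$, and Section \ref{s2} gives $\|\Theta(r)_y\|_T^2\le CL$. Hence
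\[
\int_0^T|I_5|\,dt\le C\frac Y\ell\|\mathfrak m\|_T^2+CS\|\mathfrak m\|_T\big(\|\mathfrak m\|_T+L^{1/2}\big)\le CLY+C\ell^2L .
\]
Since $|\Theta(\sigma)-\Theta(r)|\le CS^\gamma(|\Phi_y|+|g|)$, we also have $\int_0^T|I_6|\,dt\le CS^\gamma L\|g\|(P+L)$.

It remains to bound the correction term in \eqref{id3}:
\[
\Big|\int\rho u_1W\chi\Big|\le CS\|\mathfrak m\|\|\Phi\|\le\tfrac14\|\Phi\|^2+CS^3\Lambda\le\tfrac14\|\Phi\|^2+C\ell^2L .
\]
Integrate \eqref{id3} over $(0,t)$, take the supremum over $t\le T$, and use $\|\Phi_0\|^2\le C\ell^2L$. Young's inequality absorbs the terms containing $N^{1/2}$, and \eqref{key} follows.
\end{proof}

Parabolic scaling alone would suggest $N+\G\le CL^3$. Lemma \ref{le-cancel} gains a power.

\begin{lemma}\label{le-gain}
Let $\Lambda=CL$ be as in Lemma \ref{le-rough}, and let $\ell=\Lambda^{5/6}$. Then
\[
N+\G\le CL^{3-\beta},\qquad\beta=\min\Big\{\frac1{18},\frac1{3\gamma+1}\Big\}.
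\]
\end{lemma}

\begin{proof}
Where $\sigma>\rho^*$ we have $(\sigma-r)^2\le CG$. For the complement, note that $\rho-\hat\rho$ is the sum of a function with squared $L^2$ norm at most $CL$ and a function with $L^1$ norm at most $CL$. Also $\|J\hat\rho-\hat\rho\|^2+\|\hat\rho-r\|^2\le CL$. Hence $\int_{\{\sigma\le\rho^*\}}(\sigma-r)^2\le CL$ for $t\le T$, and so $P^2\le C(\G+L^3)$.

By \eqref{S}, $S\ell L^{1/2}+S^\gamma L\le CL^{13/9}$. Inserting these bounds and \eqref{Y} into \eqref{key} gives
\[
N+\G\le C\Big[\delta^2L^3+\delta^{1-\gamma}L^{11/6}N^{1/3}+L^{13/9}\big(\G^{1/2}+L^{3/2}\big)+L^{8/3}\Big].
\]
By Young's inequality, $N+\G\le C\big[\delta^2L^3+\delta^{3(1-\gamma)/2}L^{11/4}+L^{53/18}\big]$. Now take $\delta=L^{-1/(6\gamma+2)}$.
\end{proof}

For the rest of this section $\rho_+>0$. Set
\[
\cH(t)=\int H(\rho|r)\,dx+\|\rho-r\|_{L^2+L^{6/5}}^2 .
\]
The last lemma shows that $\G$ controls the production of relative entropy.

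\begin{lemma}\label{le-rel}
For all $t\ge0$,
\begin{equation}\label{rel1}
\E(t)+\frac12\int_0^t\D(v)\,d\tau\le C+C\int_0^t\frac{\cH(\tau)}{1+\tau}\,d\tau .
\end{equation}
Under the assumptions of Lemma \ref{le-cancel},
\begin{equation}\label{rel2}
\int_0^T\cH\,dt\le C(\G+\ell^2L).
\end{equation}
If the solution is admissible, then
\begin{equation}\label{rel3}
\E(T)\le\frac CT\Big(L+\int_{T/2}^T\big[\cH+\D(v)\big]dt\Big).
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{FJN}, test the momentum equation with $U$ and the mass equation with $\frac12|U|^2-H'(r)+h_-+(h_+-h_-)\zeta$. Both functions are smooth in $t$ with values in every $H^k$. Using $r_t+\div(rU)=0$, we find that
\begin{equation}\label{const}
\E(t)+\int_0^t\big[\D(v)-\mathcal R\big]d\tau-F(t)\quad\text{is independent of }t,
\end{equation}
where
\begin{align*}
\mathcal R={}&-\int\rho\,(v\cdot\na U)\cdot v-\int\rho\,(U_t+U\cdot\na U)\cdot v+\int\big(\mathcal LU-\na p(r)\big)\cdot v\\
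&-\int\frac{\rho-r}r\,\na p(r)\cdot v-(\gamma-1)\int H(\rho|r)\div U .
\end{align*}
By Lemmas \ref{le-U} and \ref{le-rough} and \eqref{kin}, the first term is at most $Cs^{-1/2+1/3}\D(v)$. This is at most $\frac14\D(v)$ for $t\ge t_0$, with $t_0$ a constant. For $t\le t_0$ the first term is bounded by $C\E\le C$. In the second term write $\rho=r+(\rho-r)$. Since $H^1\subset L^2\cap L^6$, the second, third and fourth terms are together at most $C(s^{-3/4}+s^{-1/2}\cH^{1/2})\|v\|_{H^1}$. The last term is at most $C\cH/s$. Thus
\[
\mathcal R\le\tfrac12\D(v)+C\cH/s+Cs^{-3/2}.
\]
Now \eqref{const} and $F(t)\le F(0)$ give \eqref{rel1}. In the admissible case, use \eqref{const} and \eqref{adm} between $\tau$ and $T$, and average over $\tau\in(T/2,T)$. Since $\E\le C(\cH+\D(v))$ whenever $\E$ is bounded, this gives \eqref{rel3} with a constant depending on $\sup_t\E$. We use \eqref{rel3} only after \eqref{main} has been proved.

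To prove \eqref{rel2}, we claim that
\[
H(\rho|r)+(\rho-r)^2\le C(\omega^2+G)\qquad\text{on }\{p\le A\}.
\]
Recall that $c\le r\le\rho^*/2$. If $\sigma\le\rho^*$, the left side is at most $C|p(\rho)-p(r)|^2\le C\omega^2+C(\sigma-r)^2$, and $(\sigma-r)^2\le CG$. If $\sigma>\rho^*$ and $\rho\le2\sigma$, it is at most $C\sigma^{\gamma+2}\le CG$. If $\sigma>\rho^*$ and $\rho>2\sigma$, it is at most $C\rho^{2\gamma}\le C\omega^2$. This proves the claim.

On $\{p>A\}$ we have $H(\rho|r)\le Cp$, and
\[
\|(\rho-r)\mathbf 1_{\{p>A\}}\|_{6/5}^2\le\Big(\int_{\{p>A\}}p\Big)^{5/3}\le\Lambda^{2/3}\int_{\{p>A\}}p .
\]
So \eqref{rel2} follows from \eqref{osc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Condition \eqref{hyp} holds on $[0,T]$ with $\hat r=r$ and
\[
\Lambda=\Lambda(T):=C\Big(1+\sup_{[0,T]}\E\Big).
\]
Lemma \ref{le-rough} shows that $\Lambda(T)\le CL$. Integration by parts in \eqref{rel1} gives, for $\alpha\ne0$, the implication
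\begin{equation}\label{imp}
\int_0^T\cH\,dt\le CT^{1+\alpha}\ \ \forall\,T\ge1\quad\Longrightarrow\quad\Lambda(T)+\int_0^T\D(v)\,dt\le C(1+T^\alpha)\ \ \forall\,T\ge1 .
\end{equation}
By Lemma \ref{le-gain} and \eqref{rel2}, the hypothesis of \eqref{imp} holds with $\alpha=\alpha_0:=(1-\beta)/2<1/2$.

Now choose $\ell=C_0\Lambda(T)$. We have
\[
|\sigma-Jr|\le C\big[(\Lambda/\ell)^{1/2}+\Lambda/\ell\big].
\]
So for a large constant $C_0$ we get $c\le\sigma\le C$. We may then apply Lemma \ref{le-cancel} with a fixed $\delta$, $\iota=0$, $S\le C$ and $g=0$. Since $P^2\le C\G$, this gives
\begin{equation}\label{key2}
N+\G\le C\big(\ell LY+\ell^2L\big).
\end{equation}
Combining \eqref{key2} with \eqref{Y}, \eqref{rel2} and $\ell\le CL$, we obtain
\[
\int_0^T\cH\,dt\le C(\ell L)^{3/2}\le C\Lambda(T)^{3/2}T^{3/4}.
\]
Suppose $\Lambda(T)\le CT^\alpha$ with $0<\alpha<1/2$. Then the hypothesis of \eqref{imp} holds with $\alpha'=\frac32\alpha-\frac14$, and $\frac12-\alpha'=\frac32(\frac12-\alpha)$. If $\alpha'=0$, we replace it by a small positive number. Starting from $\alpha_0$, we reach a negative exponent in finitely many steps. This proves \eqref{main}.

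From now on $\Lambda$ and $\ell=C_0\Lambda$ are fixed constants, so that $\Phi$ does not depend on $T$. Let the solution be admissible. By \eqref{key2}, \eqref{rel2}, \eqref{rel3} and \eqref{main},
\begin{equation}\label{last}
\|\Phi(T)\|^2\le CL\,(1+Y),\qquad\E(T)\le CL^{-1}(1+Y).
\end{equation}
Since $\Phi_y=J(\rho-r)+(Jr-r)$ and $\E$ is bounded,
\[
\|\Phi_y(T)\|^2\le C\big(\E(T)+\|r_y(T)\|^2\big)\le CL^{-1}(1+Y).
\]
Hence $\|\Phi(T)\|_\infty^2\le\|\Phi(T)\|\|\Phi_y(T)\|\le C(1+Y)$. As $Y$ is finite and nondecreasing in $T$, it follows that $Y^2\le C(1+Y)$, and so $Y\le C$. Then \eqref{last} gives
\begin{equation}\label{final}
\E(T)\le CT^{-1/2},\qquad\|\Phi(T)\|^2\le CT^{1/2},
\end{equation}
which completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{s4}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Existence.} Exhaust $\Omega$ by smooth bounded domains $\Omega_n\supset\Omega\cap\{|y|<n\}$. For $\gamma>3/2$, \cite{FNP} provides renormalized weak solutions on $\Omega_n$ with the restricted data, satisfying the energy inequality. Adding the mass equation tested with $h_-+(h_+-h_-)\zeta$ gives $F(t)\le F(0)$. Since $|\int\rho u_1\zeta'|\le C(1+E_1)$, Gronwall's inequality bounds $E_1$ and $\int\D(u)\,dt$ on bounded time intervals, uniformly in $n$. The local compactness theory of Lions and Feireisl (\cite{Li}, \cite[Chapter 7]{NS}) yields a limit solution on $\Omega$. The inequality $F(t)\le F(0)$ persists by lower semicontinuity.

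To obtain \eqref{adm} we restart the solution, a device also used to keep energy defects small for the Euler system \cite{FJL}. Let $t_0=0$. Given a solution with $F(t)\le F(t_k)$ for $t\ge t_k$, put $n=\lfloor t_k\rfloor$. Let $t_{k+1}$ be the first time after $t_k$ at which $F\le F(t_k)-(2+n)^{-1/2}$, or $n+1$ if that comes earlier. Since $F$ is lower semicontinuous, $t_{k+1}$ is well defined and exceeds $t_k$. After $t_{k+1}$, continue with a new solution issued from the state at $t_{k+1}$.

By Gronwall's inequality, $F$ is bounded below on bounded intervals, uniformly in $k$. Hence $t_k\to\infty$. For $\tau\in[t_k,t_{k+1})$ and $t\ge\tau$, the resulting solution satisfies
\[
F(t)\le F(t_k)\le F(\tau)+(1+\tau)^{-1/2},
\]
so it is admissible. This construction also applies when $\rho_+=0$.

\emph{Upper bounds.} By Lemma \ref{le-U} and \eqref{main},
\[
\bar E\le C\Big(\E+\|w\|^2+\int\rho|U|^2\Big)\le C\big(\E+\|w\|^2+s^{-1/2}\big).
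\]
Proposition \ref{prop} and Lemma \ref{le-r} now give the boundedness of $\bar E$, the convergence in (ii), and the upper bound in (iii). Estimate \eqref{vel} follows from \eqref{main} and the last bound of Lemma \ref{le-U}.

\emph{Proof of \eqref{uloc}.} Fix $\tau\ge1$ and a large $\ell$, so that $\sigma\ge c$. By \eqref{main} and Lemma \ref{le-U}, $\int_t^{t+\tau}\D(u)\to0$ as $t\to\infty$. Apply Lemma \ref{le-osc} on $[t,t+\tau]$. For large $t$ we find $t'\in[t,t+\tau]$ with
\[
\int\min\{|\rho-\sigma|^2,1\}(t')\,dx\le C\ell^2/\tau .
\]
Choose $b_0\in C^1(\R)$ comparable to $\min\{q^2,1\}$ and constant for $|q|\ge1$. Choose $0\le\varphi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Put
\[
X_j(t'')=\int\varphi(y-j)\,b_0\big(\rho(t'',x)-\bar\rho(t,j)\big)\,dx .
\]
Since $\bar E$ is bounded, $|\sigma(t',y)-\bar\rho(t,j)|\le C\ell^{-1/2}+o(1)$ on the support of $\varphi(\cdot-j)$, uniformly in $j$. So $X_j(t')\le C(\ell^2/\tau+1/\ell)+o(1)$. By \eqref{ren},
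\[
|X_j(t')-X_j(t)|\le C\int_t^{t+\tau}\|u\|_{H^1}\,dt''=o(1).
\]
Letting $t\to\infty$, then $\tau\to\infty$, and then $\ell\to\infty$, we get $\sup_jX_j(t)\to0$. As $\|\rho\|_{L^\gamma(Q_j)}\le C$, this proves \eqref{uloc}.

\emph{The lower bound in} (iii). Let $m=\int(\rho_0-\bar\rho(0))\,dx\ne0$. Since $\kappa$ is even, $\int w(0)\,dy=m$. Take $\ell$ and $\Phi$ as in \eqref{final}, and let $\varphi_R(y)=\varphi(y/(RL))$ with $R\ge1$. At time $T$, \eqref{J} and \eqref{Phiy} give
\[
\int(\rho-\bar\rho)\varphi_R\,dx=-\ell^2\int\sigma\varphi_R''\,dy-\int\Phi\varphi_R'\,dy+\int w\varphi_R\,dy .
\]
The first term is $O(1/L)$, and the second is $O(R^{-1/2})$ by \eqref{final}. By \eqref{pme} and Lemma \ref{le-r}(iii), the third equals $\int w(0)\varphi_R\,dy+O(R^{-2})$. So for a large fixed $R$ and all large $T$, with $e=\int H(\rho|\bar\rho)(T)\,dx$,
\[
\frac{|m|}2\le\Big|\int(\rho-\bar\rho)\varphi_R\,dx\Big|\le C\big(L^{1/2}e^{1/2}+e\big).
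\]
Therefore $e\ge c/L=cT^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $r=\bar\rho$. Take $\Lambda$ and $\ell$ as in Lemma \ref{le-gain}. We have
\[
|\rho-\bar\rho|^\gamma\le C|p-p(\sigma)|+C|\sigma-\bar\rho|^\gamma,\qquad|\sigma-\bar\rho|^{\gamma+2}\le CG .
\]
The region of integration in \eqref{vac1} has measure $2RL^3$. By H\"older's inequality, \eqref{osc} and Lemma \ref{le-gain}, the integral in \eqref{vac1} is at most
\[
C_R\Big(L^{3/2}\|\omega\|_T+\frac{\ell^2L}\Lambda+L^{\frac6{\gamma+2}}\G^{\frac\gamma{\gamma+2}}\Big)\le C_RL^{3-\beta/3}.
\]
Next, $g\in L^1(0,\infty)$, because the mass on the vacuum side is finite. For $y_0\ge0$, \eqref{J} and \eqref{Phiy} give
\[
\int_{\{y>y_0\}}(\rho-\bar\rho)\,dx=\ell^2\sigma_y(y_0)-\Phi(y_0)+\int_{y_0}^\infty g\,dy .
\]
By \eqref{S}, \eqref{Y} and Lemma \ref{le-gain}, the right side is bounded in absolute value by $C(\ell S+N^{1/3}+1)\le CL^{1-\beta/3}$. This proves \eqref{vac1} and \eqref{vac2} with $\varepsilon=\beta/6$.
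\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} F. V. Atkinson and L. A. Peletier, \emph{Similarity profiles of flows through porous media}, Arch. Rational Mech. Anal. \textbf{42} (1971), 369--379.

\bibitem{DHLX} R. Duan, F. Huang, R. Li and L. Xu, \emph{Nonlinear stability and time-decay rates of planar rarefaction waves for the full compressible Navier--Stokes--Fourier system in $\R^3$}, arXiv:2611.10749.

\bibitem{DP} C. J. van Duyn and L. A. Peletier, \emph{A class of similarity solutions of the nonlinear diffusion equation}, Nonlinear Anal. \textbf{1} (1977), 223--233.

\bibitem{FJN} E. Feireisl, B. J. Jin and A. Novotn\'y, \emph{Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system}, J. Math. Fluid Mech. \textbf{14} (2012), 717--730.

\bibitem{FJL} E. Feireisl, A. J\"ungel and M. Luk\'a\v cov\'a-Medvid'ov\'a, \emph{Maximal dissipation and well-posedness of the Euler system of gas dynamics}, preprint (2025).

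\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, \emph{On the existence of globally defined weak solutions to the Navier--Stokes equations}, J. Math. Fluid Mech. \textbf{3} (2001), 358--392.

\bibitem{FP} E. Feireisl and H. Petzeltov\'a, \emph{Large-time behaviour of solutions to the Navier--Stokes equations of compressible flow}, Arch. Ration. Mech. Anal. \textbf{150} (1999), 77--96.

\bibitem{HL} L. Hsiao and T.-P. Liu, \emph{Convergence to nonlinear diffusion waves for solutions of a system of hyperbolic conservation laws with damping}, Comm. Math. Phys. \textbf{143} (1992), 599--605.

\bibitem{HLWX} F. Huang, R. Li, X. Wu and L. Xu, \emph{Nonlinear stability of planar contact waves for the 3-D compressible Navier--Stokes equations in the whole space}, arXiv:2611.09485.

\bibitem{HP} F. Huang and R. Pan, \emph{Asymptotic behavior of the solutions to the damped compressible Euler equations with vacuum}, J. Differential Equations \textbf{220} (2006), 207--233.

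\bibitem{HX} F. Huang and L. Xu, \emph{Nonlinear stability of planar shock waves for the Navier--Stokes--Fourier equations in $\R^3$}, arXiv:2611.11383.

\bibitem{KN} Y. Kagei and T. Nukumizu, \emph{Asymptotic behavior of solutions to the compressible Navier--Stokes equation in a cylindrical domain}, Osaka J. Math. \textbf{45} (2008), 987--1026.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LL} J. Li and Z. Liu, \emph{Asymptotic stability of planar viscous contact waves for the three-dimensional full compressible Navier--Stokes equations in the whole space}, arXiv:2611.11530.

\bibitem{LWW} L.-A. Li, T. Wang and Y. Wang, \emph{Stability of planar rarefaction wave to 3D full compressible Navier--Stokes equations}, Arch. Ration. Mech. Anal. \textbf{230} (2018), 911--937.

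\bibitem{LW} L.-A. Li and Y. Wang, \emph{Stability of planar rarefaction wave to two-dimensional compressible Navier--Stokes equations}, SIAM J. Math. Anal. \textbf{50} (2018), 4937--4963.

\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford Univ. Press, 1998.

\bibitem{Ma} N. Masmoudi, \emph{Homogenization of the compressible Navier--Stokes equations in a porous medium}, ESAIM Control Optim. Calc. Var. \textbf{8} (2002), 885--906.

\bibitem{MN} A. Matsumura and K. Nishihara, \emph{Global stability of the rarefaction wave of a one-dimensional model system for compressible viscous gas}, Comm. Math. Phys. \textbf{144} (1992), 325--335.

\bibitem{Ni} K. Nishihara, \emph{Convergence rates to nonlinear diffusion waves for solutions of system of hyperbolic conservation laws with damping}, J. Differential Equations \textbf{131} (1996), 171--188.

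\bibitem{NS} A. Novotn\'y and I. Stra\v skraba, \emph{Introduction to the Mathematical Theory of Compressible Flow}, Oxford Univ. Press, 2004.

\bibitem{PS} Y.-F. Peng and X. Shi, \emph{Exponential decay for Lions--Feireisl's weak solutions to the barotropic compressible Navier--Stokes equations in 3D bounded domains}, arXiv:1805.06352.

\bibitem{Va} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford Univ. Press, 2007.

\bibitem{WW} T. Wang and Y. Wang, \emph{Nonlinear stability of planar viscous shock wave to three-dimensional compressible Navier--Stokes equations}, J. Eur. Math. Soc.

\end{thebibliography}
\end{document}
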